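\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\newtheorem{letterthm}{Theorem}
\newtheorem{lettercor}[letterthm]{Corollary}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1. }}{\hfill $\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}

\title{On the Tiling Conjecture for doubles of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Kim and Wilton's Tiling Conjecture for every word whose Whitehead graph does not join two distinct generators by five edge-disjoint paths. For all words, we prove the version of the conjecture in which the surface need not be compact.
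\end{abstract}

\section{Introduction}

\begin{conj}[Tiling Conjecture \cite{KW}]\label{c: tiling}
Every minimal, diskbusting word in a non-abelian free group is polygonal.
\end{conj}

Let $F_n$ be the free group on $n\geq 2$ generators and let $w\in F_n$ be cyclically reduced. The word $w$ is \emph{minimal} if no automorphism of $F_n$ shortens it, and \emph{diskbusting} if it lies in no proper free factor. By a \emph{$w$-surface} we mean a thickened graph, orientable or not, whose spine immerses in the rose of $F_n$ in such a way that each boundary component spells $w$ periodically. The word $w$ is \emph{polygonal} if it is a proper power or there is a compact $w$-surface of negative Euler characteristic.

The conjecture comes from Gromov's question of whether one-ended hyperbolic groups contain surface subgroups. Gordon and Wilton \cite{GW} studied that question for the doubles
\[
D_n(w)=F_n*_{\langle w\rangle}F_n,
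\]
which are one-ended exactly when $w$ is diskbusting. They found surfaces in several families of doubles, using homology and handlebodies. Kim and Wilton \cite{KW} proposed polygonality as an explanation that should cover every double. They showed that if $w$ is polygonal then a closed, $\pi_1$-injective hyperbolic surface embeds in a finite cover of the standard square complex of $D_n(w)$.

Wilton \cite{W} has since proved that every one-ended double has a surface subgroup. The spines of his surfaces need not immerse in the rose, and Conjecture \ref{c: tiling} is still open. It is known for geometric words \cite{K} and for some explicit families \cite{KW}. The strongest general result is the following.

\begin{thm}[Kim--Oum \cite{KO}]\label{t: KO}
A minimal, diskbusting word in $F_n$ is polygonal if $n=2$, or if all the generators occur in it equally often.
\end{thm}

Recently, Le Xuan and Tran Nguyen \cite{LN} proved the conjecture for words of length at most $2n+4$. Our main theorem restricts neither the rank nor the length, and allows the generators to occur with different frequencies. Whitehead graphs are recalled in Section \ref{s: Whitehead}.

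\begin{letterthm}\label{t: A}
Let $w\in F_n$ be minimal and diskbusting. If no two distinct generators are joined by five edge-disjoint paths in the Whitehead graph of $w$, then $w$ is polygonal.
\end{letterthm}

The hypothesis can often be read directly from the word. A \emph{syllable} is a maximal subword of the cyclic word $w$ that is a power of one generator. Occurrences of $a^{-1}$ count as occurrences of $a$.

\begin{lettercor}\label{c: B}
Let $w\in F_n$ be minimal and diskbusting. Suppose that every generator, with at most one exception, occurs at most four times or occurs in at most two syllables. Then $w$ is polygonal. In particular, this is so if $|w|\leq 2n+5$.
\end{lettercor}

Nothing at all is assumed about the exceptional generator. Our methods also say something about every word to which the conjecture applies: it becomes true if one drops the requirement that the surface be compact.

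\begin{letterthm}\label{t: C}
Let $w\in F_n$ be minimal and diskbusting, and not a proper power. There is a $w$-surface whose spine is a tree without leaves, in which every segment of length $|w|$ has an interior vertex of valence at least three.
\end{letterthm}

Here is the idea of the proofs. Kim and Oum observed that a $w$-surface amounts to a collection of cycles in the Whitehead graph whose turns at each vertex $v$ match their turns at $v^{-1}$. If there is no such collection, one can put prices on the turns, opposite at $v$ and $v^{-1}$, so that every cycle has positive price. A theorem of Seymour allows us to forbid a limited set of turns at every vertex simultaneously. At vertices of degree at most four, this is enough to make the contributions of $v$ and $v^{-1}$ cancel. At larger degrees it is not. The main work is Proposition \ref{p: prices}, which uses matching theory to recover at $v^{-1}$ what is lost at $v$.

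We have not been able to prove Conjecture \ref{c: tiling} in full. Proposition \ref{p: prices} deals with one vertex at a time, and this is the source of the hypothesis in Theorem \ref{t: A}.

Section \ref{s: Whitehead} translates the problem into graph theory, and Section \ref{s: sums} explains how to forbid turns. Sections \ref{s: matching} and \ref{s: prices} analyse the turns at a single vertex. Theorem \ref{t: A} and Corollary \ref{c: B} are deduced in Section \ref{s: median}. Section \ref{s: noncompact} proves Theorem \ref{t: C} and ends with the first case that we cannot settle.

\section{Whitehead graphs}\label{s: Whitehead}

Apart from spines, all graphs are finite and have no loops, but they may have multiple edges. A \emph{cycle} is a connected subgraph in which every vertex has degree two, so bigons are cycles. For a set $S$ of vertices, the \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$. We write $\lambda(u,v)$ for the least size of a cut separating $u$ from $v$. By Menger's theorem, this is the greatest number of edge-disjoint paths from $u$ to $v$. A \emph{turn} at $v$ is an unordered pair of distinct edges of $\delta(v)$. A cycle through $v$ makes exactly one turn there.

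\begin{defn}
A \emph{paired graph} is a graph with a fixed-point-free involution $v\mapsto\bar v$ of its vertices and bijections $\sigma_v:\delta(v)\to\delta(\bar v)$ such that $\sigma_{\bar v}=\sigma_v^{-1}$. A non-negative weighting of its cycles is \emph{balanced} if, for each turn $\tau$ at each vertex $v$, the cycles that make the turn $\tau$ at $v$ have the same total weight as those that make the turn $\sigma_v\tau$ at $\bar v$.
\end{defn}

The vertices of the \emph{Whitehead graph} $W$ of $w$ are the generators and their inverses, and $\bar v=v^{-1}$. There is an edge from $x$ to $y^{-1}$ for each place in the cyclic word $w$ at which $x$ is followed by $y$. A letter $x$ of $w$ is therefore followed by an edge at $x$ and preceded by an edge at $\bar x$. Matching these two edges makes $W$ a paired graph. The degree of a generator is its number of occurrences.

The next two lemmas are known \cite{KO}. We include the arguments for completeness.

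\begin{lem}\label{l: minimal}
If $w$ is minimal and diskbusting then $\lambda(v,\bar v)=\deg v\geq 2$ for every vertex $v$ of $W$, and $W$ has no bridges.
\end{lem}
\begin{pf}
If some generator occurred at most once then $w$ would lie in a proper free factor. If $v\in S$ and $\bar v\notin S$, the associated Whitehead automorphism changes the cyclic length of $w$ by $|\delta(S)|-\deg v$ \cite[Proposition I.4.16]{LS}. Hence $\lambda(v,\bar v)=\deg v$. It follows that each edge at $v$ begins a simple path from $v$ to $\bar v$. A bridge at $v$ would therefore separate $v$ from $\bar v$, which is impossible since $\lambda(v,\bar v)\geq 2$.
\end{pf}

\begin{lem}\label{l: surface}
If $W$ has a non-zero balanced weighting then $w$ is polygonal.
\end{lem}
\begin{pf}
We may assume that $w$ is not a proper power. The balance equations are rational, so we may take the weights to be integers and regard the weighting as a list of cycles. For each cycle in the list take a disc, with its boundary divided into arcs labelled alternately by the vertices and the edges of the cycle. Glue each arc labelled $v$ that lies between arcs $i$ and $j$ to an arc labelled $\bar v$ that lies between $\sigma_vi$ and $\sigma_vj$, so that $i$ meets $\sigma_vi$. The balance equations say that all the arcs labelled by vertices can be paired off in this way.

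The result is a compact surface whose boundary components spell $w$. It has a spine with one vertex in each disc. The spine immerses in the rose, because no cycle visits a vertex twice.

The two sides of an edge of the spine correspond to different letters of the cyclic word $w$. Suppose that a reduced path of length $|w|$ in the spine had only vertices of valence two in its interior. Its two sides would then spell the same word of length $|w|$, starting from different letters. If they read $w$ in the same direction then $w$ is a proper power. If not, $w$ is conjugate to $w^{-1}$, which is impossible in a free group. So each component of the spine has a vertex of valence at least three. There are no leaves, so the Euler characteristic is negative.
\end{pf}

\section{Sums of cycles}\label{s: sums}

In this section and the next two, $G$ is a graph with a positive weight $c(e)$ on each edge. If $f$ is a function on edges and $A$ is a set of edges or a cycle, we write $f(A)=\sum_{e\in A}f(e)$. We write $f\cdot c=\sum_e f(e)c(e)$, where the sum runs over the domain of $f$.

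A \emph{decomposition} of $G$ is a non-negative weighting of its cycles in which, for each edge $e$, the cycles through $e$ have total weight $c(e)$. The cycles of positive weight are said to \emph{occur} in it.

\begin{thm}[Seymour \cite{S}]\label{t: Seymour}
The weighted graph $G$ has a decomposition if and only if $c(e)\leq c(\delta(S)\sm e)$ for every cut $\delta(S)$ and every $e\in\delta(S)$.
\end{thm}

If equality holds, we call the cut \emph{tight} and $e$ its \emph{heavy} edge. Every cycle meets a cut in an even number of edges. Therefore a cycle that occurs in a decomposition either misses a tight cut, or meets it in the heavy edge and exactly one other edge.

A vertex $h\neq v$ is a \emph{hub} for $v$ if every cut separating $v$ from $h$ has weight at least $c(\delta(v))$. By the max-flow min-cut theorem there is then a \emph{full flow}. This is a non-negative combination of simple paths from $v$ to $h$ that uses each edge $e$ with weight at most $c(e)$, with equality for $e\in\delta(v)$.

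\begin{defn}
A turn at $v$ \emph{crosses} a partition of $\delta(v)$ if its edges lie in different classes. The partition is \emph{admissible} if each class has weight at most $\frac12c(\delta(v))$. A \emph{partitioned graph} is a weighted graph with a partition of $\delta(v)$ for each vertex $v$. A vertex is \emph{free} if its classes are singletons. A cycle is \emph{legal} if each of its turns crosses the relevant partition. The partitioned graph is \emph{decomposable} if it has a \emph{legal decomposition}, meaning one in which only legal cycles occur.
\end{defn}

There is a familiar way of encoding forbidden turns by weights (compare \cite{FF}). To \emph{expand} a vertex $u$, introduce a new vertex $u_A$ for each class $A$ at $u$. Move the ends of the edges of $A$ from $u$ to $u_A$, and join $u_A$ to $u$ by an edge of weight $c(A)$. Let $G^*$ be the result of expanding every vertex that is not free. The cut $\delta(u_A)$ is tight with heavy edge $uu_A$, so the decompositions of $G^*$ correspond exactly to the legal decompositions of $G$. Moving $u_A$ to the side of a cut that contains $u$ does not increase the weight of the cut. Hence a hub for $v$ in $G$ is a hub for $v$ in $G^*$.

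\begin{lem}\label{l: impose}
Let $u$ be a free vertex of a decomposable partitioned graph $G$, and suppose that $u$ has a hub. Then $G$ remains decomposable when any admissible partition is imposed at $u$.
\end{lem}
\begin{pf}
Let $G'$ be obtained from $G^*$ by expanding $u$. We check Seymour's condition for an edge $e$ in a cut $\Delta$ of $G'$.

Suppose first that $e$ comes from $G^*$. If $e$ lies in a class $A$ with $uu_A\in\Delta$, then $c(e)\leq c(A)=c(uu_A)$ and we are done. Otherwise, move every $u_A$ to the side of $u$. This gives a cut of $G^*$ that contains $e$ and weighs no more than $\Delta$, and the condition holds in $G^*$.

Now let $e=uu_A$. Take a full flow in $G^*$ from $u$ to a hub $h$, and lift its paths to $G'$. If $\Delta$ separates $u_A$ from $h$, then the paths through $u_A$, which have total weight $c(A)$, all meet $\Delta\sm e$. If not, then $\Delta$ separates $u$ from $h$. In that case the other paths all meet $\Delta\sm e$, and their total weight is $c(\delta(u))-c(A)\geq c(A)$.
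\end{pf}

We shall also contract sets of vertices. The graph $G/S$ is obtained by collapsing $S$ to a single free vertex and deleting the edges inside $S$. If $G$ is decomposable then so is $G/S$, because a legal cycle of $G$ breaks up into legal cycles of $G/S$.

\section{A matching argument}\label{s: matching}

Lemma \ref{l: impose} says that the turns inside the classes of an admissible partition can be avoided. In this section we prove a kind of converse: these are the only turns that the rest of the graph can rule out.

\begin{prop}\label{p: turns}
Let $v$ be a free vertex of a decomposable partitioned graph $G$, and suppose that $v$ has a hub $h$. There is an admissible partition $\pi$ of $\delta(v)$ such that every turn that crosses $\pi$ is made by a cycle that occurs in some legal decomposition.
\end{prop}

The partition is a relative of the Kotzig--Lov\'asz canonical partition \cite{LP} and of Kita's extension of it \cite{Ki}, which suggested the proof. Let $d=c(\delta(v))$. After replacing $G$ by $G^*$, we may assume that every vertex is free. We argue by induction on the number of vertices.

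Suppose that there is a tight cut $\delta(X)$ with $v\notin X$ and $|X|\geq 2$, and let $e$ be its heavy edge. The image of $h$ is a hub for $v$ in $G/X$, so induction provides a partition $\pi$. Take any decomposition of $G/X$ and any decomposition of $G$. In each of them, for each $f\in\delta(X)\sm e$, the cycles that meet the cut in $\{e,f\}$ have total weight $c(f)$. So we may splice the first decomposition outside $X$ to the second inside $X$. This gives a decomposition of $G$ with the same turns at $v$ as the first. Hence $\pi$ works for $G$.

We may therefore assume that every tight cut is of the form $\delta(u)$ with $u\neq v$. Call such a vertex $u$ \emph{tight}, and fix a heavy edge at it. (There is a choice only when $u$ has degree two.) Call a cycle \emph{proper} if it uses the heavy edge at each tight vertex that it visits. Every cycle that occurs in a decomposition is proper. Conversely, subtracting a small multiple of a proper cycle from $c$ preserves Seymour's condition, so every proper cycle occurs in some decomposition. It remains to find an admissible partition whose crossing turns are all made by proper cycles.

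Subdivide each edge $i\in\delta(v)$ by a new vertex, also called $i$, and give both halves the weight $c(i)$. We regard this vertex as tight, with heavy edge $vi$. Now define a graph $\hat H$. Its vertices are $v$, together with two vertices $u^+,u^-$ for each $u\neq v$. If $e$ is an edge at $u$, the \emph{end} of $e$ at $u$ is the following set of vertices of $\hat H$:
\begin{itemize}
\item $\{v\}$, if $u=v$;
\item $\{u^+,u^-\}$, if $u\neq v$ is not tight;
\item $\{u^+\}$, if $u$ is tight and $e$ is its heavy edge;
\item $\{u^-\}$, if $u$ is tight and $e$ is not its heavy edge.
\end{itemize}
For each edge $e$, join every vertex in one end of $e$ to every vertex in the other. Also join $u^+$ to $u^-$ for each $u\neq v$. These last edges form a perfect matching $M$ of the graph $H=\hat H-v$. Note that $i^+$ is a leaf of $H$ for each $i\in\delta(v)$.

Say that distinct vertices $y,z$ of $H$ are \emph{linked} if $H-y-z$ has a perfect matching, and let $D(y)$ be the set of vertices linked to $y$. If $i^+$ and $j^+$ are linked, then the symmetric difference of such a matching with $M$ contains an alternating path from $i^+$ to $j^+$. This path projects to a proper cycle that makes the turn $\{i,j\}$ at $v$.

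We need the Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP}, for the graph $H-y$, whose maximum matchings miss one vertex. Let $B(y)$ consist of $y$ and the neighbours of $D(y)$ that lie outside $D(y)$. The theorem says that the subgraph induced on $D(y)$ has exactly $|B(y)|$ components, and that each component $K$ is \emph{factor-critical}: $K-z$ has a perfect matching for every $z\in K$. In particular, each component has odd order. So exactly one edge of $M$ leaves each component, and these edges match the components bijectively with $B(y)$. Let $R(y)$ be the set of remaining vertices. It is matched to itself by $M$, and no edge joins it to $D(y)$.

Suppose that $y$ comes from a tight vertex and that $u\neq v$ is not tight. Exchanging $u^+$ and $u^-$ is an automorphism of $H$ that fixes $y$, so these two vertices lie in the same one of $B(y)$, $D(y)$ and $R(y)$. They are matched by $M$, so that set is not $B(y)$. Thus every vertex of $B(y)$ comes from a tight vertex. Moreover, every end other than $\{v\}$ lies in $B(y)$, in $R(y)$, or in one component of $D(y)$.

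\begin{lem}\label{l: count}
Let $y$ come from a tight vertex.
\begin{enumerate}
\item If $D(y)$ meets $\{h^+,h^-\}$, then the edges $i\in\delta(v)$ with $i^+\notin D(y)$ have total weight at most $d/2$.
\item If $y=i^+$ for some $i\in\delta(v)$, then $D(y)$ meets $\{h^+,h^-\}$.
\end{enumerate}
\end{lem}
\begin{pf}
We drop $y$ from the notation. Let $I_B$, $I_D$ and $I_R$ be the sets of $i\in\delta(v)$ with $i^+$ in $B$, $D$ and $R$ respectively. Let $E_{BD}$ be the set of edges with one end in $B$ and the other in $D$, and define $E_{BR}$ similarly.

For $b\in B$, coming from the tight vertex $u$, put $m(b)=\frac12c(\delta(u))$. The edges with an end at $b$ have total weight $m(b)$, so
\[
\sum_{b\in B}m(b)\geq c(E_{BD})+c(E_{BR})+c(I_B).
\]
Now fix a decomposition. Its cycles are proper, so each lifts to a cycle in $\hat H$ that uses $u^+u^-$ whenever it visits $u\neq v$. Let $K$ be the component of $D$ matched to $b$. The lifts that use the edge of $M$ at $b$ have total weight $m(b)$. Each of them must cross the boundary of $K$ again, by an edge outside $M$, and that edge leads to $B$ or to $v$. Summing over $K$, we get
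\[
\sum_{b\in B}m(b)\leq c(E_{BD})+c(I_D).
\]
Therefore
\begin{equation}\label{e: count}
c(E_{BR})+c(I_B)\leq c(I_D).
\end{equation}

For each $u\neq v$, the pair $\{u^+,u^-\}$ lies either in $R$ or in $B\cup D$. An edge between vertices of these two kinds belongs to $E_{BR}$. Consider a full flow from $v$ to $h$.

If $D$ meets $\{h^+,h^-\}$, then the paths that start in $I_R$ all use $E_{BR}$, so $c(I_R)\leq c(E_{BR})$. With (\ref{e: count}) this gives $c(I_R)+c(I_B)\leq c(I_D)$, which is the first assertion.

If $D$ misses $\{h^+,h^-\}$, then this pair lies in $R$, and so $c(I_B)+c(I_D)\leq c(E_{BR})$. With (\ref{e: count}) this forces $I_B=\varnothing$. But if $y=i^+$ then $i\in I_B$. The second assertion follows.
\end{pf}

\begin{lem}\label{l: exchange}
Let $p,q$ be distinct vertices of $H$ that are not linked. If $y\in D(p)$ is adjacent to $z\in D(q)$, then $y\in D(q)$ and $z\in D(p)$.
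\end{lem}
\begin{pf}
The vertices $p,q,y,z$ are distinct. Let $M_1$ and $M_2$ be perfect matchings of $H-p-y$ and $H-q-z$. The component $Q$ of $M_1\triangle M_2$ that contains $q$ is a path, ending at $y$, $z$ or $p$. If it ends at $y$, then $M_1\triangle Q$ is a perfect matching of $H-p-q$. If it ends at $z$, the same is true of $M_1\triangle Q$ together with the edge $yz$. So $Q$ ends at $p$. Then $M_1\triangle Q$ links $q$ to $y$, and $M_2\triangle Q$ links $p$ to $z$.
\end{pf}

\begin{pf}[End of the proof of Proposition \ref{p: turns}]
Declare distinct edges $i,j\in\delta(v)$ to be \emph{neighbours} if $i^+$ and $j^+$ are not linked. Let $\pi$ be the partition into the components of this relation. Every turn that crosses $\pi$ is made by a proper cycle, so we need only show that each class $I$ has weight at most $d/2$.

By Lemma \ref{l: count}(1), it suffices to find a vertex $y$ that comes from a tight vertex, is linked to $h^+$ or $h^-$, and is linked to no $i^+$ with $i\in I$. By Lemma \ref{l: count}(2), each $D(i^+)$ meets $\{h^+,h^-\}$.

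Suppose that, for some $i\in I$, the set $D(i^+)$ contains just one of $h^+$ and $h^-$. Call that vertex $z$ and the other one $y$. Then $h$ is tight, and $y$ is linked to $z$. If $j$ is a neighbour of $i$, then Lemma \ref{l: exchange} shows that $y\notin D(j^+)$, and hence $z\in D(j^+)$. Repeating the argument, we find that $y\notin D(j^+)$ for all $j\in I$, as required.

Otherwise, for each $i\in I$ some component $K_i$ of $D(i^+)$ contains both $h^+$ and $h^-$. Let $i$ and $j$ be neighbours. Applying Lemma \ref{l: exchange} along paths in $K_i$ that start at $h^+$, we see that $K_i\subseteq D(j^+)$. So $K_i\subseteq K_j$, and by symmetry $K_i=K_j$. Thus $K=K_i$ does not depend on $i\in I$.

Let $y\notin K$ be the endpoint of the unique edge of $M$ that leaves $K$. Then $y\in B(i^+)$ for every $i\in I$. So $y$ comes from a tight vertex and is linked to no such $i^+$. Finally, a perfect matching of $K-h^+$, together with the edges of $M$ disjoint from $K$, links $y$ to $h^+$.
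\end{pf}

\section{Prices at one vertex}\label{s: prices}

We now make Proposition \ref{p: turns} quantitative.

\begin{prop}\label{p: prices}
Let $v$ be a free vertex of a decomposable partitioned graph $G$, and suppose that $v$ has a hub $h$. Let $\ell$ be a real function on the edges such that $\ell(C)\geq0$ for every legal cycle $C$ that avoids $v$. Then there are an admissible partition $\pi$ of $\delta(v)$ and a function $\phi:\delta(v)\to\R$ such that:
\begin{enumerate}
\item $\phi\cdot c\leq\ell\cdot c$;
\item every turn $\{i,j\}$ that crosses $\pi$ is made by a legal cycle $C$ with $\ell(C)\leq\phi(i)+\phi(j)$.
\end{enumerate}
\end{prop}
\begin{pf}
Let $V$ be the vertex set and let $d=c(\delta(v))$. We use induction on $|V|$.

Consider the polyhedron of edge weightings $c'$ that are non-negative combinations of legal cycles, agree with $c$ on $\delta(v)$, and give weight at least $d$ to every cut separating $v$ from $h$. In any such combination the cycles through $v$ have total weight $d/2$, so $\ell\cdot c'$ is bounded below. Replacing $c$ by a minimizer only strengthens the conclusion. We do so, and delete any edges of weight zero.

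\medskip\noindent\emph{Case 1. There is a set $S$ with $v\in S$, $h\notin S$ and $c(\delta(S))=d$, such that $S$ and $V\sm S$ both have at least two elements.}

Let $G_1=G/S$, with new vertex $v_1$. Then $h$ is a hub for $v_1$. Apply the inductive hypothesis to $G_1$, $v_1$ and the restriction of $\ell$. This gives an admissible partition $\pi_1$ of $\delta(S)$ and a function $\phi_1$ on $\delta(S)$.

Let $G_2=G/(V\sm S)$, with new vertex $h_2$. Each of $v$ and $h_2$ is a hub for the other. By Lemma \ref{l: impose}, $G_2$ is still decomposable after we impose $\pi_1$ at $h_2$. Define $\ell_2$ to be $\ell$ on the edges inside $S$ and $\phi_1$ on $\delta(S)$. By conclusion 1 for $G_1$, we have $\ell_2\cdot c\leq\ell\cdot c$.

A legal cycle $C_2$ of $G_2$ that avoids $h_2$ is a legal cycle of $G$. If instead $C_2$ passes through $h_2$, its turn there crosses $\pi_1$, and we can splice it to the cycle of $G_1$ provided by conclusion 2. Either way we obtain a legal cycle $C$ of $G$ that agrees with $C_2$ at $v$ and has $\ell(C)\leq\ell_2(C_2)$. In particular, $\ell_2$ is non-negative on the legal cycles that avoid $v$. The inductive hypothesis for $G_2$, $v$ and $\ell_2$ now gives the required $\pi$ and $\phi$.

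\medskip\noindent\emph{Case 2. There is no such set $S$.}

The only cut constraints that can hold with equality are those for $\delta(v)$ and $\delta(h)$. By convexity, $c$ is still a minimizer when the others are dropped. So every legal decomposition $\mu$ of $c$ solves the linear program of minimizing $\sum_C\mu(C)\ell(C)$, over non-negative weightings of the legal cycles, subject to
\[
\sum_{C\ni i}\mu(C)=c(i)\quad(i\in\delta(v)),\qquad \sum_C\mu(C)\,|C\cap\delta(h)|\geq d.
\]
Take an optimal solution of the dual program. It consists of a function $\psi$ on $\delta(v)$ and a number $\rho\geq0$ with $\psi\cdot c+\rho d=\ell\cdot c$. By complementary slackness,
\[
\ell(C)=\psi(C\cap\delta(v))+\rho\,|C\cap\delta(h)|
\]
for every cycle $C$ that occurs in a legal decomposition of $c$. Since $|C\cap\delta(h)|\leq2$, the function $\phi=\psi+\rho$ and the partition given by Proposition \ref{p: turns} have the required properties.
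\end{pf}

\section{A median argument}\label{s: median}

From now on every edge has weight one. Let $v$ be a vertex of degree $d\geq2$ and let $\pi$ be an admissible partition of $\delta(v)$. Let $\Phi(\pi)$ be the polytope of non-negative functions $x$ on the turns at $v$ that are supported on turns crossing $\pi$ and satisfy
\[
\sum_{j\neq i}x(\{i,j\})=1\qquad(i\in\delta(v)).
\]
This polytope is non-empty: arrange the edges class by class as unit arcs on a circle of length $d$, and pair antipodal points. For a real function $\omega$ on the turns at $v$, define
\[
U(\omega)=\min_\pi\ \max_{x\in\Phi(\pi)}\ \sum_\tau\omega(\tau)x(\tau),
\]
where $\pi$ ranges over the admissible partitions.

Say that $(\pi,\phi)$ \emph{bounds} $\omega$ if $\pi$ is admissible and $\omega(\{i,j\})\leq\phi(i)+\phi(j)$ for every turn that crosses $\pi$. By linear programming duality, $U(\omega)$ is the least value of $\sum_i\phi(i)$ over all the pairs that bound $\omega$.

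\begin{lem}\label{l: median}
If $2\leq d\leq4$ then $U(\omega)+U(-\omega)\leq0$.
\end{lem}
\begin{pf}
If $d\leq3$ then the equations determine $x$, and the sum is zero. If $d=4$, they force $x$ to take equal values on disjoint turns. So $\sum\omega(\tau)x(\tau)$ is a convex combination of the three numbers
\[
\omega(\{1,2\})+\omega(\{3,4\}),\quad \omega(\{1,3\})+\omega(\{2,4\}),\quad \omega(\{1,4\})+\omega(\{2,3\}).
\]
Let $m$ be their median. Each of the three numbers corresponds to an admissible partition into two pairs, and that partition removes it from the combination. Removing the largest shows that $U(\omega)\leq m$. Removing the smallest shows that $U(-\omega)\leq-m$.
\end{pf}

Call a vertex \emph{large} if its degree is at least five, and \emph{small} otherwise. The next theorem establishes, for the graphs in question, the existence of balanced weightings conjectured by Kim and Oum \cite{KO}.

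\begin{thm}\label{t: graphs}
Let $G$ be a non-empty paired graph with no bridges and no isolated vertices. Suppose that:
\begin{enumerate}
\item every vertex has a hub, and $\bar v$ is a hub for $v$ whenever $v$ is large;
\item $\lambda(u,v)\leq4$ whenever $u$ and $v$ are large and $u\notin\{v,\bar v\}$.
\end{enumerate}
Then $G$ has a non-zero balanced weighting.
\end{thm}
\begin{pf}
We first reduce to the case in which no component of $G$ contains more than one pair $\{v,\bar v\}$ of large vertices. Suppose that a component $G_0$ contains large vertices $s$ and $t$ from different pairs. Let $\delta(S)$ be a minimum cut of $G_0$ between them. It has two, three or four edges, so it separates no large vertex $v$ from $\bar v$. Replace $G_0$ by the two graphs obtained by contracting $S$ and by contracting its complement. Pair the two new vertices $z$ and $\bar z$, using the identity map of $\delta(S)$.

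The new vertices are small, and have $s$ and $t$ as hubs, by minimality of the cut. The image of a hub for an old vertex is again a hub. No bridges are created. By the lemma of Gomory and Hu \cite{GH}, contracting one side of a minimum $s$--$t$ cut does not change $\lambda(u,v)$ for vertices $u,v$ on the other side. So the hypotheses still hold. A non-zero balanced weighting of the new graph gives one of the old graph, by splicing the cycles through $z$ to the cycles through $\bar z$ that make the same turn. Repeating this step completes the reduction.

Now suppose that $G$ has no non-zero balanced weighting. By Gordan's theorem of the alternative, there are real functions $\omega_v$ on the turns at the vertices $v$, with
\[
\omega_{\bar v}(\sigma_v\tau)=-\omega_v(\tau),
\]
such that every cycle $C$ has positive price $\omega(C)$. Here $\omega(C)$ is the sum of the values of the $\omega_v$ on the turns of $C$. Choose $\epsilon>0$ with $\omega(C)\geq\epsilon|C|$ for all $C$. For each vertex $u$, choose a pair $(\pi_u,\phi_u)$ that bounds $\omega_u$ and has $\sum_i\phi_u(i)=U(\omega_u)$. We claim that, for each component $G_0$ of $G$,
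\begin{equation}\label{e: positive}
\sum_{u\in G_0\ \mathrm{small}}U(\omega_u)>0.
\end{equation}

Since $G_0$ has no bridges, it has a decomposition by Theorem \ref{t: Seymour}. By Lemma \ref{l: impose}, we may impose the partitions $\pi_u$ at any set of vertices and keep it decomposable.

If $G_0$ has no large vertices, impose $\pi_u$ at every vertex and take a legal decomposition $\mu$. Then
\[
0<\sum_C\mu(C)\omega(C)\leq\sum_{u\in G_0}\ \sum_{i\in\delta(u)}\phi_u(i)=\sum_{u\in G_0}U(\omega_u),
\]
which is (\ref{e: positive}).

Otherwise, let $s$ and $\bar s$ be the large vertices of $G_0$. Leave $\bar s$ free and impose $\pi_u$ at every other vertex. For each edge $e$ of $G_0$, put
\[
\ell(e)=-\epsilon+\sum_u\phi_u(e),
\]
where $u$ runs over the endpoints of $e$ other than $\bar s$. A legal cycle that avoids $\bar s$ has $\ell(C)\geq\omega(C)-\epsilon|C|\geq0$. In the same way, a legal cycle that makes the turn $\tau$ at $\bar s$ has $\ell(C)\geq-\omega_{\bar s}(\tau)$. So the pair $(\pi,\phi)$ that Proposition \ref{p: prices} provides at $\bar s$ bounds $-\omega_{\bar s}$. Hence
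\[
U(-\omega_{\bar s})\leq\sum_e\ell(e)<U(\omega_s)+\sum_{u\in G_0\ \mathrm{small}}U(\omega_u).
\]
The bijection $\sigma_s$ identifies $\omega_s$ with $-\omega_{\bar s}$, so $U(-\omega_{\bar s})=U(\omega_s)$. Again we obtain (\ref{e: positive}).

Summing (\ref{e: positive}) over the components, we find that the sum of $U(\omega_u)$ over all the small vertices is positive. But these vertices come in pairs, and
\[
U(\omega_u)+U(\omega_{\bar u})=U(\omega_u)+U(-\omega_u)\leq0
\]
by Lemma \ref{l: median}. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t: A}]
By Lemma \ref{l: minimal}, $W$ has no bridges or isolated vertices, and $\bar v$ is a hub for every $v$. If $a$ and $b$ are distinct large generators, then by hypothesis some cut of size at most four separates them. This cut cannot separate $a$ from $\bar a$, nor $b$ from $\bar b$. So it separates $\{a,\bar a\}$ from $\{b,\bar b\}$. Thus Theorem \ref{t: graphs} applies, and $w$ is polygonal by Lemma \ref{l: surface}.
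\end{pf}

\begin{pf}[Proof of Corollary \ref{c: B}]
If $a$ occurs at most four times then $|\delta(a)|\leq4$. If $a$ occurs in at most two syllables then $|\delta(\{a,\bar a\})|\leq4$. In either case $\lambda(a,b)\leq4$ for every other generator $b$, so Theorem \ref{t: A} applies. Finally, every generator occurs at least twice. If two of them occur five times or more, then $|w|\geq2n+6$.
\end{pf}

\section{Non-compact surfaces}\label{s: noncompact}

Proposition \ref{p: turns} turns admissible partitions at all the vertices but one into an admissible partition at the remaining vertex. It can therefore be iterated, whatever the degrees may be.

\begin{pf}[Proof of Theorem \ref{t: C}]
We define sets $\T^k_v$ of turns at each vertex $v$ of $W$. Let $\T^0_v$ consist of all the turns at $v$. Put a turn in $\T^{k+1}_v$ if it is made by a cycle whose turn $\tau$ at each of its other vertices $u$ satisfies $\sigma_u\tau\in\T^k_{\bar u}$. These sets decrease with $k$, so they stabilize at sets $\T_v$.

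We claim that each $\T^k_v$ contains all the turns that cross some admissible partition $\pi^k_v$. For $k=0$, take the partition into singletons. For the inductive step, leave $v$ free and impose $\sigma_u^{-1}\pi^k_{\bar u}$ at each $u\neq v$. The result is decomposable, by Lemma \ref{l: minimal}, Theorem \ref{t: Seymour} and Lemma \ref{l: impose}. Proposition \ref{p: turns} then provides $\pi^{k+1}_v$.

Now take $k$ large and impose $\sigma_u^{-1}\pi^k_{\bar u}$ at every vertex $u$. By Lemma \ref{l: impose} there is a legal cycle $C_0$. Each turn $\tau$ of $C_0$, at a vertex $u$ say, has $\sigma_u\tau\in\T_{\bar u}$. So some cycle makes the turn $\sigma_u\tau$ at $\bar u$, and all of its other turns can be continued in the same way.

Proceed outwards from $C_0$, gluing on a new disc for each new cycle as in the proof of Lemma \ref{l: surface}. This constructs a $w$-surface whose spine is a tree without leaves. The last paragraph of that proof shows that every segment of length $|w|$ has an interior vertex of valence at least three.
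\end{pf}

A counterexample to Conjecture \ref{c: tiling} would therefore have $w$-surfaces that continue for ever but can never be closed up.

Our method of closing them up rests on Lemma \ref{l: median}, which is false in degree five. To see this, number the edges cyclically from $1$ to $5$, and let $\omega$ be $+1$ on the sides of the pentagon and $-1$ on its diagonals. An admissible partition forbids at most two turns, and these are disjoint.

If no side is forbidden, giving each side weight $\frac12$ yields the value $\frac52$. Otherwise, after a symmetry, the forbidden turns are $\{1,2\}$ and possibly one of $\{3,4\}$ and $\{3,5\}$. Giving $\{2,3\}$ weight $1$, and each of $\{1,4\}$, $\{4,5\}$ and $\{1,5\}$ weight $\frac12$, then yields the value $\frac32$. So $U(\omega)\geq\frac32$, and by symmetry $U(-\omega)\geq\frac32$ as well. A different idea is needed for the next case.

\begin{qu}
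Is every minimal, diskbusting word in which each generator occurs at most five times polygonal?
\end{qu}

\end{document}
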